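# Change detection for bounded means: second-order optimality without separation and the exact price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Ramdas showed that the optimal delay for detecting a rise in a bounded mean, at average run length $\gamma$, is $(1+o(1))\log\gamma/\mathrm{KL}_{\inf}$. Their guarantee is uniform over alternatives separated from the null. We reduce the error in their universal lower bound from $o(\log\gamma)$ to $O(1)$, remove the separation assumption, and find the second-order minimax term. We also show that the minimax information-weighted excess delay, relative to the best rule that knows the post-change law, is $\frac32\log\log\gamma+O(1)$. For Lorden's criterion the constant term is $-\log(3\sqrt{\pi e})$.

## 1. Setting and results

Under $\mathbb P_P$ the observations $X_1,X_2,\dots$ are i.i.d. with law $P$. Under $\mathbb P_k^{P,Q}$ they are independent, with law $P$ before time $k$ and law $Q$ from time $k$ on. A *rule* is a stopping time $T\ge1$. The filtration $(\mathcal F_n)$ may include independent random seeds.

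For a pre-change class $\mathcal P$ and $\gamma\ge1$, put
$$\mathcal T_\gamma=\Big\{T:\inf_{P\in\mathcal P}\mathbb E_PT\ge\gamma\Big\},\qquad I=I(Q)=\inf_{P\in\mathcal P}\mathrm{KL}(Q\|P),\qquad \ell=\log\gamma .$$
Pollak's and Lorden's delays are
$$\mathcal C_Q(T)=\sup_{P,k}\mathbb E_k^{P,Q}[T-k+1\mid T\ge k],\qquad
\mathcal D_Q(T)=\sup_{P,k}\operatorname*{ess\,sup}\mathbb E_k^{P,Q}[(T-k+1)^+\mid\mathcal F_{k-1}].$$
Conditioning events of probability zero are omitted. Always $\mathcal C_Q\le\mathcal D_Q$. For $J\in\{\mathcal C,\mathcal D\}$, the *oracle delay* is $J_Q^*(\gamma)=\inf_{T\in\mathcal T_\gamma}J_Q(T)$.

In the *bounded-mean problem*, $m\in(0,1)$ is fixed and $\mathcal P$ consists of all laws on $[0,1]$ with mean at most $m$. Write $\mathcal Q_x$ for the laws on $[0,1]$ with mean greater than $x$.

### Previous results

Ram and Ramdas [1] proved $\mathcal C_Q^*(\gamma)\ge(1-o(1))\ell/I$ for every $\mathcal P$. For bounded means they constructed rules $T_\gamma\in\mathcal T_\gamma$ with $\sup_{Q\in\mathcal Q_{m+\Delta}}I\,\mathcal C_Q(T_\gamma)=(1+o(1))\ell$ for each fixed $\Delta>0$. Ramdas [2] has since characterized the attainable first-order coefficients for general classes, under an additional fixed-time false-alarm constraint.

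Higher-order results are available when the pre-change law is known.

- For a known post-change law, there are exact solutions [3, 4] and, under regularity conditions, expansions to $o(1)$ [5, 6].
- For an unknown parameter in a fixed subset of an exponential family, Siegmund and Yakir [7] determined the asymptotic minimax information-weighted delay; see also [8]. In one dimension its second term is $\frac12\log\ell$.
- Halme, Poor and Koivunen [9] allow more general alternatives, with remainders $O(\log^2\ell)$ or larger.

### New results

Let $h(P,Q)=1-\int\sqrt{dP\,dQ}$.

**Theorem 1 (arbitrary $\mathcal P$).** Let $T\in\mathcal T_\gamma$. For every $P\in\mathcal P$ with $0<\mathrm{KL}(Q\|P)<\infty$,
$$\mathrm{KL}(Q\|P)\,\mathcal C_Q(T)\ge\log\frac{\gamma\,h(P,Q)}{81}.\tag{1}$$
Suppose $0<I<\infty$, and let $h_*=\inf_{P\in\mathcal P}h(P,Q)$. If $h_*>0$, then $\mathcal C_Q(T)\ge\log(\gamma h_*/81)/I$. If $h_*=0$, then $\mathcal C_Q(T)\ge\gamma/10$. In either case $\mathcal C_Q^*(\gamma)\ge\ell/I-O_{Q,\mathcal P}(1)$.

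**Theorem 2 (bounded means).** Let $J\in\{\mathcal C,\mathcal D\}$.

(a) Uniformly over $\gamma\ge1$ and $Q\in\mathcal Q_m$,
$$I\,J_Q^*(\gamma)=\log^+(\gamma I)+O(1).$$

(b) For each $\Delta\in[0,1-m)$, including $\Delta=0$, as $\gamma\to\infty$,
$$\inf_{T\in\mathcal T_\gamma}\ \sup_{Q\in\mathcal Q_{m+\Delta}}I\,J_Q(T)=\log\gamma+\tfrac12\log\log\gamma+O(1).$$

(c) As $\gamma\to\infty$,
$$\inf_{T\in\mathcal T_\gamma}\ \sup_{Q\in\mathcal Q_m}I\,\{J_Q(T)-J_Q^*(\gamma)\}=\tfrac32\log\log\gamma+O(1).$$

A single mixture of $O(\ell^{3/2})$ Shiryaev–Roberts statistics attains both (b) and (c).

**Theorem 3 (exact constant).** For bounded means and every $m\in(0,1)$,
$$\inf_{T\in\mathcal T_\gamma}\ \sup_{Q\in\mathcal Q_m}I\,\{\mathcal D_Q(T)-\mathcal D_Q^*(\gamma)\}=\rho+o(1),\qquad \rho:=\tfrac32\log\log\gamma-\log\big(3\sqrt{\pi e}\big).$$

We call the quantity maximized in Theorems 2(c) and 3 the *regret*.

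The coefficient $\frac12$ in Theorem 2(b) is the classical parametric one. What is new there is its attainment uniformly over the whole nonparametric class. To my knowledge, Theorems 2(c) and 3 have no earlier counterpart, even for Bernoulli observations. For Pollak's criterion I determine the minimax regret only up to $O(1)$.

Informally, $\frac32$ arises because about $\ell$ scales of change matter, and each contains about $\sqrt\ell$ distinguishable alternatives.

**Conventions.** From Section 3 on, constants $c,C$ and the terms $O(\cdot),o(\cdot)$ are uniform in $Q$. They depend only on $m$ and, in Section 6, on the fixed parameters $\Delta,\varepsilon$. Except in Theorems 1 and 2(a), $\gamma$ is taken sufficiently large.

## 2. A change of measure

We average over the change time, using the weights that underlie the optimality theory of the Shiryaev–Roberts and CUSUM rules [3, 5, 10].

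**Lemma 1.** Suppose $0<d=\mathrm{KL}(Q\|P)<\infty$. Put $L=dQ/dP$ and $h=h(P,Q)$. Let $T$ be a bounded rule and $\gamma_0=\mathbb E_PT$.

In each version below there is a probability $\tilde{\mathbb P}$, carrying a random time $\nu\le T$, under which $X_\nu,X_{\nu+1},\dots$ are i.i.d. $Q$. Its restriction to $\mathcal F_T$ has a density $p$ with respect to $\mathbb P_P$. With
$$\tau=T-\nu+1,\qquad Z_j=\sum_{i=\nu}^{\nu+j-1}\log L(X_i),$$
we have $\tilde{\mathbb E}Z_\tau=d\,\tilde{\mathbb E}\tau$, and there is a random variable $\Xi$ with the following properties.

**Version S.** $\tilde{\mathbb E}\tau\le\mathcal C_Q(T)$, and
$$\log p\le Z_\tau-\log(\gamma_0h)+\Xi,\qquad \tilde{\mathbb E}e^{\Xi/2}\le9.$$

**Version C** (assuming $|\log L|\le\epsilon$). $\tilde{\mathbb E}\tau\le\mathcal D_Q(T)$, and
$$\log p\le Z_\tau-\log(\gamma_0d)+4\epsilon+\Xi,\qquad \tilde{\mathbb P}(\Xi>x)\le e^{-x}\quad(x\ge0).$$

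*Proof.* Set $U_0=0$ and $U_n=(U_{n-1}+a_n)L(X_n)$. Take $a_n=1$ in version S and $a_n=(1-U_{n-1})^+$ in version C. With $\alpha=\mathbb E_P\sum_{k\le T}a_k$, define
$$\tilde{\mathbb P}(\nu=k,d\omega)=\alpha^{-1}a_k\mathbf 1\{T\ge k\}\,\mathbb P_k^{P,Q}(d\omega).$$
The weight $a_k\mathbf 1\{T\ge k\}$ is $\mathcal F_{k-1}$-measurable. Hence the observations from time $\nu$ on are i.i.d. $Q$, independent of $\nu$ and the past. Wald's identity gives $\tilde{\mathbb E}Z_\tau=d\,\tilde{\mathbb E}\tau$. The bounds on $\tilde{\mathbb E}\tau$ follow from the definitions of the delays. Since $U_n=\sum_{k\le n}a_k\prod_{i=k}^nL(X_i)$, summing over the values of $T$ gives $p=U_T/\alpha$.

*Version S.* Here $\alpha=\gamma_0$ and $U_T\le e^{Z_\tau}(U_{\nu-1}+V)$, where $V=\sum_{j\ge0}e^{-Z_j}$. Take $\Xi=\log\{h(U_{\nu-1}+V)\}$.

Let $\Pi_j$ be the partial products of i.i.d. nonnegative variables $\chi$ with $\mathbb E\chi\le1$ and $\mathbb E\sqrt\chi=1-h$. Ville's inequality gives $\mathbb E\sup_j\sqrt{\Pi_j}\le2$. Splitting the indices into blocks of length $N=\lceil1/h\rceil\le2/h$, we get
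$$\mathbb E\Big(h\sum_{j\ge0}\Pi_j\Big)^{1/2}\le2\sqrt{hN}\sum_{r\ge0}(1-h)^{rN}\le\frac{2\sqrt2}{1-e^{-1}}<4.5 .$$
Taking $\chi=1/L$ under $Q$ gives $\tilde{\mathbb E}\sqrt{hV}\le4.5$. Taking $\chi=L$ under $P$ and reversing time gives $\mathbb E_P\sqrt{hU_n}\le4.5$ for every $n$.

Now apply $T$ repeatedly to one i.i.d. $P$ stream, starting afresh after each alarm. Let $U_n'\le U_n$ be the statistic that is reset to zero at each alarm. The renewal–reward theorem and Fatou's lemma give
$$\tilde{\mathbb E}\sqrt{hU_{\nu-1}}=\frac{\mathbb E_P\sum_{j<T}\sqrt{hU_j}}{\mathbb E_PT}\overset{\text{a.s.}}=\lim_n\frac1n\sum_{j<n}\sqrt{hU_j'}\le4.5 .$$
Thus $\tilde{\mathbb E}e^{\Xi/2}\le9$.

*Version C.* Since $a_\nu>0$ almost surely, $\log U_T=Z_\tau-\min_{0\le j<\tau}Z_j$. Take $\Xi=\sup_{j\ge0}(-Z_j)$. Its tail bound is Ville's inequality. It remains to show $\alpha\ge e^{-4\epsilon}d\gamma_0$.

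For $k\ge2$ put $r_k=(-\log U_{k-1})^+\le\epsilon$. Then $a_k=1-e^{-r_k}\ge e^{-\epsilon}r_k$, and
$$\sum_{k=2}^Tr_k=\log U_T-\sum_{i\le T}\log L(X_i),\qquad\log U_T\ge-\epsilon .$$
As $a_1=1$, Wald's identity yields $\alpha\ge e^{-\epsilon}\mathrm{KL}(P\|Q)\gamma_0$. Finally, with $\xi=\log L$,
$$\mathrm{KL}(P\|Q)=\mathbb E_P(e^\xi-1-\xi)\ge\tfrac12e^{-\epsilon}\mathbb E_P\xi^2,\qquad d=\mathbb E_Q(e^{-\xi}-1+\xi)\le\tfrac12e^{2\epsilon}\mathbb E_P\xi^2.\qquad\square$$

**Proof of Theorem 1.** Replacing $T$ by $T\wedge N$ increases neither delay. Apply version S to $T\wedge N$. We have $\tilde{\mathbb E}\log p\ge0$, and $\tilde{\mathbb E}\,\Xi\le\log81$ by Jensen's inequality. Letting $N\to\infty$ proves (1). The case $h_*>0$ follows by letting $\mathrm{KL}(Q\|P)\downarrow I$.

Suppose $h_*=0$ and $D=\mathcal C_Q(T)<\infty$. Put $N=\lceil4D\rceil\le5D$, and choose $P\in\mathcal P$ within total variation distance $1/(4N)$ of $Q$. By Markov's inequality,
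$$\mathbb P_P(T\ge k+N\mid T\ge k)\le\mathbb P_k^{P,Q}(T\ge k+N\mid T\ge k)+\tfrac14\le\tfrac12 .$$
Hence $\gamma\le\mathbb E_PT\le2N\le10D$. $\square$

## 3. Theorem 2: the oracle delay and the upper bounds

Write
$$Y=X/m-1,\qquad L_\lambda=1+\lambda Y,\qquad g(\lambda)=\mathbb E_Q\log L_\lambda,\qquad u=\log(\gamma I).$$
We use the duality formula $I=\max_{\lambda\in[0,1]}g(\lambda)$ of Honda and Takemura [11], also proved in [1]. For $Q\in\mathcal Q_m$, the concave function $g$ has a unique maximizer $\lambda_*\in(0,1]$. Put $L_*=L_{\lambda_*}$.

The function $\phi(x)=x-1-\log x=\int_1^x(1-1/y)\,dy$ satisfies
$$\frac{(x-1)^2}{2\max(1,x)}\le\phi(x)\le\frac{(x-1)^2}{2\min(1,x)}.\tag{2}$$

For $0<\eta\le1/8$ define the grid $\Lambda_\eta=\{\cosh^{-2}(j\eta):j=0,1,\dots\}$. It has $O(\eta^{-1}\log(4/x))$ points in $[x,1]$, and the sum of all its points is at most $1+1/\eta$.

**Lemma 2.** Let $Q\in\mathcal Q_m$.

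(i) $\mathbb E_Q[1/L_\lambda]\le1$ for $\lambda\le\lambda_*$, with equality at $\lambda_*$ if $\lambda_*<1$.

(ii) Some $P_*\in\mathcal P$ satisfies $dQ/dP_*=L_*$ and $h(P_*,Q)\ge cI$. Also $I\le C\lambda_*^2$.

(iii) If $\lambda_*\le1/2$, then $I=\frac12\lambda_*^2\,\mathbb E_QY^2\,(1+O(\lambda_*))$.

(iv) The largest $\lambda\in\Lambda_\eta$ not exceeding $\lambda_*$ satisfies $\lambda\ge\lambda_*/2$ and $g(\lambda)\ge(1-32\eta^2)I$.

*Proof.* (i) On $(0,1)$ we have $\lambda g'(\lambda)=1-\mathbb E_Q[1/L_\lambda]$. Use concavity, and Fatou's lemma at $\lambda=1$.

(ii) Set $P_*=L_*^{-1}Q+(1-\mathbb E_QL_*^{-1})\delta_0$. The second term can be nonzero only if $\lambda_*=1$, in which case $L_*(0)=0$ and $Q\{0\}=0$. So $dQ/dP_*=L_*$. Then $\mathbb E_{P_*}L_*=1$ shows that $P_*$ has mean $m$. Moreover,
$$I=\mathbb E_{P_*}[L_*\log L_*-L_*+1]\le\mathbb E_{P_*}(L_*-1)^2.$$
The right side is at most $C\lambda_*^2$. Since $L_*\le1/m$, it is also at most $C\,\mathbb E_{P_*}(\sqrt{L_*}-1)^2=2C\,h(P_*,Q)$.

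(iii) By (i), $I=\mathbb E_Q\phi(1/L_*)$ whenever $\lambda_*<1$. Apply (2).

(iv) The case $\lambda_*=1$ is trivial. Otherwise write $\lambda_*=\cosh^{-2}s$ with $s>0$, and $t=\lambda/\lambda_*$. Then
$$1-t\le-\log t\le2\eta\tanh(s+\eta)\le2\eta\min\{1,\tanh s+\eta\},$$
so $t\ge1/2$. If $\tanh s\le\eta$, concavity gives $g(\lambda)\ge tI\ge(1-4\eta^2)I$.

If $\tanh s>\eta$, then $(1-t)^2\le16\eta^2\tanh^2s=16\eta^2(1-\lambda_*)$. The ratio $L_\lambda/L_*=t+(1-t)/L_*$ is at least $1/2$ and has $Q$-mean one. Also $1/L_*\le1/(1-\lambda_*)$. Using both sides of (2),
$$I-g(\lambda)=\mathbb E_Q\phi(L_\lambda/L_*)\le(1-t)^2\,\mathbb E_Q(1/L_*-1)^2\le\frac{2(1-t)^2}{1-\lambda_*}I\le32\eta^2I.\qquad\square$$

The Shiryaev–Roberts statistic is $R_0^\lambda=0$, $R_n^\lambda=(1+R_{n-1}^\lambda)L_\lambda(X_n)$. Note that $R_n^0=n$. Under every null, $R_n^\lambda-n$ is a supermartingale. Thresholding a convex combination of these statistics at $\gamma$ therefore gives a rule in $\mathcal T_\gamma$ [1, 12].

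Call a nonrandomized rule *restartable* if $(T-k+1)^+\le T(X_k,X_{k+1},\dots)$ for all $k$. Every rule we construct is restartable, because deleting an initial segment of the data cannot increase its statistic. For such rules,
$$\mathcal D_Q(T)\le\mathbb E_QT,\qquad\mathbb E_QT^2\le2\sum_k\mathbb E_Q(T-k+1)^+\le2(\mathbb E_QT)^2.\tag{3}$$

**Lemma 3.** If $0<\lambda\le\lambda_*$, then $\sigma=\inf\{n:R_n^\lambda\ge A\}$ satisfies $g(\lambda)\,\mathbb E_Q\sigma\le\log^+(AI)+C$.

*Proof.* Put $g=g(\lambda)\in(0,I]$, $Z_n=\sum_{i\le n}\log L_\lambda(X_i)$, $N=\lceil1/g\rceil$ and $M=\max_{0\le j\le N}Z_j$. For $n\ge N$,
$$R_n^\lambda=\sum_{j=0}^{n-1}e^{Z_n-Z_j}\ge Ne^{Z_n-M}.$$
Hence $\sigma\le\sigma':=\inf\{n\ge N:Z_n\ge M+\log^+(Ag)\}$. The increments of $Z$ are at most $\log(1/m)$. Wald's identity at $\sigma'\wedge n$, with $n\to\infty$, therefore gives
$$g\,\mathbb E_Q\sigma'\le\mathbb E_QM+\log^+(Ag)+\log(1/m).$$
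By time reversal, Lemma 2(i) and Ville's inequality, $\mathbb P_Q(M-Z_N>x)\le e^{-x}$. Thus $\mathbb E_QM\le Ng+1\le2+\log(1/m)$. $\square$

Let $\lambda$ be the grid point of Lemma 2(iv). If a restartable rule $T$ stops no later than the first time $R_n^\lambda\ge A$, then
$$I\,\mathcal D_Q(T)\le(1+64\eta^2)\{\log^+(AI)+C\}.\tag{4}$$

**Proof of Theorem 2(a).** For the upper bound, use Lemma 3 with $\lambda=\lambda_*$ and $A=\gamma$. For the lower bound, use (1) with $P=P_*$, Lemma 2(ii), and nonnegativity of delays. $\square$

**Upper bounds in Theorem 2(b), (c).** Let $\Lambda=\Lambda_{\ell^{-1/2}}\cap[1/(2\gamma),1]$, so $|\Lambda|=O(\ell^{3/2})$. Define
$$T=\inf\Big\{n:\frac n3+\sum_{\lambda\in\Lambda}\omega_\lambda R_n^\lambda\ge\gamma\Big\},\qquad\omega_\lambda=\frac1{3|\Lambda|}+\frac{\lambda}{3\sum_{\lambda'\in\Lambda}\lambda'}.$$
Then $T\in\mathcal T_\gamma$.

If $\lambda_*<1/\gamma$, the bounds $T\le3\gamma+1$ and $I\le C\gamma^{-2}$ give $I\,\mathcal D_Q(T)=O(1)$.

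Otherwise the grid point $\lambda$ of Lemma 2(iv) lies in $\Lambda$. Since $I\le C\lambda$, we have $I/\omega_\lambda\le C\min\{\sqrt\ell,\ I\ell^{3/2}\}$. Apply (4) with $A=\gamma/\omega_\lambda$. The factor $1+64/\ell$ costs only $O(1)$, so
$$I\,\mathcal D_Q(T)\le\min\{\ell+\tfrac12\log\ell,\ u^++\tfrac32\log\ell\}+O(1).$$
With part (a), this proves both upper bounds. $\square$

## 4. The Lorden oracle for small bets

Define the CUSUM statistic $W_0^\lambda=1$, $W_n^\lambda=\max\{1,W_{n-1}^\lambda L_\lambda(X_n)\}$. We have
$$\phi(\max\{1,wx\})\le\phi(wx)=\phi(w)+\phi(x)+(w-1)(x-1).$$
Take $w=W_{n-1}^\lambda\ge1$ and $x=L_\lambda(X_n)$. The last term then has nonpositive conditional mean under every null. By (2), for $\lambda<1$, $P\in\mathcal P$ and bounded rules $T$,
$$\mathbb E_P\phi(W_T^\lambda)\le\frac{\lambda^2\,\mathbb E_PY^2}{2(1-\lambda)}\,\mathbb E_PT.\tag{5}$$

Let $Z_n=\sum_{i\le n}\log L_*(X_i)$, and consider any sequence of alternatives with $\lambda_*\to0$. By Lemma 2(iii), the increments of $Z$ are $O(\lambda_*)$, with mean $I$ and variance $(2+o(1))I$. By Donsker's theorem for triangular arrays, $x\mapsto Z_{\lfloor x/I\rfloor}$ converges to Brownian motion with drift 1 and variance parameter 2. The negative of that process's overall minimum is exponential with mean one. So for any possibly random times $N$ with $IN\to\infty$ in probability, and any fixed $K>0$,
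$$\liminf\mathbb E_Q\min\Big\{K,\,-\min_{0\le j\le N}Z_j\Big\}\ge1-e^{-K}.\tag{6}$$

Let $P_0=\mathrm{Bernoulli}(m)$ and $b=(1-m)/m$. For $0<\lambda<1$, the *Bernoulli alternative* $Q=L_\lambda P_0$ has mean $m+\lambda(1-m)$. It has $\lambda_*=\lambda$ and $P_*=P_0$, and $I=\frac12b\lambda^2(1+O(\lambda))$ as $\lambda\to0$.

**Lemma 4.** If $\lambda_*\le1/2$, then $I\,\mathcal D_Q^*(\gamma)\ge u-1-O(\lambda_*)$. For Bernoulli alternatives with $\lambda\to0$ and $u\to\infty$, we have $I\,\mathcal D_Q^*(\gamma)\le u-1+o(1)$.

*Proof.* For the first claim, apply version C of Lemma 1 to $P_*$ and $T\wedge N$. Use $\tilde{\mathbb E}\log p\ge0$ and $\tilde{\mathbb E}\,\Xi\le1$, and let $N\to\infty$.

For the second, let $T=\inf\{n:W_n^\lambda\ge e^a\}$, where $a>0$ solves $\phi(e^a)=\gamma b\lambda^2/(2(1-\lambda))$. Then $a=u+o(1)$.

If $P$ has mean $m$, then $\mathbb E_PY^2\le b$, and (5) applied to $T\wedge N$ gives $\mathbb E_PT\ge\gamma$. Every null is stochastically dominated by one with mean $m$, and $W_n^\lambda$ is increasing in the observations. Hence $T\in\mathcal T_\gamma$.

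Finally, $Z_T=\log W_T^\lambda+\min_{j\le T}Z_j$ and $\log W_T^\lambda\le a+o(1)$. The diffusion limit shows that $IT\to\infty$ in probability. Wald's identity and (6) give $I\,\mathbb E_QT\le u-1+o(1)$. $\square$

## 5. Theorem 3: the upper bound

### The rule

Inequality (5) lets us mix CUSUM statistics, provided we estimate $1/\mathbb E_PY^2$. Define
$$H_n=\ell^{-2}\max\Big\{w\in\{0,\dots,n\}:\sum_{i=n-w+1}^nY_i^2\le\ell^2\Big\},$$
$$G_n=\int_{\gamma^{-1/2}}^{2\ell^{-2}}\frac{2\phi(W_n^\lambda)}{\lambda^2}f(\lambda)\,d\lambda,\qquad f(\lambda)=\frac{3\sqrt{\log(\gamma\lambda^2)}}{\ell^{3/2}\lambda}.$$
The function $f$ integrates to one over $[\gamma^{-1/2},1]$. It plays the role of Jeffreys' prior in universal coding [13], with a sample size that depends on $\lambda$.

A mixture of small total weight handles the remaining alternatives. Put
$$M_n=\ell^{-4/3}\sum_{\lambda\in\Lambda^\circ}R_n^\lambda,\qquad\Lambda^\circ=\{0\}\cup\big(\Lambda_{\ell^{-1/4}}\cap[\tfrac1{2\gamma},1]\big)\cup\big(\Lambda_{\ell^{-1/2}}\cap[\tfrac1{2\ell^2},1]\big).$$
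Since $|\Lambda^\circ|=O(\ell^{5/4})$, its total weight is $O(\ell^{-1/12})$. The rule is
$$T=\inf\{n:H_nG_n+M_n\ge A\},\qquad A=\gamma(1+\ell^{-1/13}).$$
It is restartable. Also $T\le\gamma^2$, because $R_n^0=n$.

### False alarms

Fix $P\in\mathcal P$ and put $v=\mathbb E_PY^2$. Suppose first that $v>0$. If $H_n>(1+\ell^{-1/4})/v$, then the last $\lceil(1+\ell^{-1/4})\ell^2/v\rceil$ values of $Y_i^2$ sum to at most $\ell^2$. The multiplicative Chernoff bound gives this probability at most $e^{-c\ell^{3/2}}$.

A union bound over $n\le\gamma^2$ shows that $H_T\le(1+\ell^{-1/4})/v$ with probability at least $1-1/\ell$. By (5),
$$A(1-1/\ell)\le\frac{1+\ell^{-1/4}}v\,\mathbb E_PG_T+\mathbb E_PM_T\le(1+O(\ell^{-1/12}))\,\mathbb E_PT.$$
If $v=0$, then $G_n\equiv0$ and the outer inequality still holds. Hence $T\in\mathcal T_\gamma$ for large $\gamma$.

### Alternatives handled by $M_n$

We have $I\,\mathcal D_Q(T)\le u^++\frac43\log\ell+O(1)$ in each of these cases:

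- if $\lambda_*<1/\gamma$, because $T\le\gamma^2$ and $I\le C\gamma^{-2}$;
- if $\lambda_*\ge\ell^{-2}$, by (4) with $\eta=\ell^{-1/2}$ and threshold $A\ell^{4/3}$;
- if $\lambda_*\ge1/\gamma$ and $u\le\sqrt\ell$, by (4) with $\eta=\ell^{-1/4}$ and the same threshold.

By Theorem 2(a), the regret in these cases is less than $\rho$ for large $\gamma$.

### The main case

Now assume $\lambda_*<\ell^{-2}$ and $u>\sqrt\ell$. Then $I<1$, so $u\le\ell$. By Lemma 4 and (3), it suffices to prove
$$I\,\mathbb E_QT\le u-1+\rho+o(1).\tag{7}$$

Put $v=\mathbb E_QY^2$, $\zeta_i=1-1/L_*(X_i)$ and $S_n=\sum_{i\le n}\zeta_i$. By Lemma 2,
$$\mathbb E_Q\zeta_i=0,\qquad|\zeta_i|\le C\ell^{-2},\qquad\mathbb E_Q\zeta_i^2=2I(1+O(\ell^{-2})).$$
Set $\kappa=u^{1/20}$ and
$$n_0=\lfloor\sqrt u/I\rfloor,\qquad n_1=\lfloor(u-u^{3/4})/I\rfloor,\qquad n_2=\lfloor(u+u^{3/4})/I\rfloor.$$

**Step 1: a good event.** Let $\mathcal G$ be the event on which
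$$\max_{j\le n_0}|S_j|\le\kappa u^{1/4},\qquad|S_{n_1}|\le\kappa\sqrt u,\qquad\max_{n_1\le n\le n_2}|S_n-S_{n_1}|\le\kappa u^{3/8},$$
$$\max_{n\le n_2}|Z_n-nI|\le\kappa\sqrt u,\qquad\sum_{i\le n_2}\zeta_i^2\le2u+3u^{3/4},\qquad\min_{n_1\le n\le n_2}H_n\ge\frac{1-\ell^{-1/4}}v.$$
The first five conditions concern sums of bounded variables, each of variance $O(I)$. By Bernstein's maximal inequality, each fails with probability at most $2e^{-c\kappa^2}$.

For the sixth, use windows of length $\lceil(1-\ell^{-1/4})\ell^2/v\rceil$. This length is at most $n_1$, because $n_1\ge\ell^4/v$. The sum of $Y_i^2$ over such a window exceeds $\ell^2$ with probability at most $e^{-c\ell^{3/2}}$, and there are at most $n_2\le2\ell\gamma$ windows. Altogether, $\mathbb P_Q(\mathcal G^c)=O(\ell^{-4})$.

**Step 2: a Laplace lower bound.** Let $j_0$ minimize $Z_j$ over $0\le j\le n_0$, and put $\mu=-Z_{j_0}$. Take $\lambda=(1+t)\lambda_*$ with $|t|\le\kappa/\sqrt u$. Then $L_\lambda(X_i)/L_*(X_i)=1+t\zeta_i$. On $\mathcal G$, for $n_1\le n\le n_2$, inequality (2) gives
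$$\log W_n^\lambda\ge\sum_{i=j_0+1}^n\log L_\lambda(X_i)\ge Z_n+\mu+tS_{n_1}-ut^2-O(\kappa^2u^{-1/8}).$$
The error term is $o(1)$. The right side exceeds $u/2$, so $\phi(W_n^\lambda)=(1-o(1))W_n^\lambda$.

Since $I\le C\lambda_*^2$, we have $\log(\gamma\lambda^2)\ge u-O(1)$. These values of $\lambda$ therefore lie in the range of integration, and
$$\lambda_*f(\lambda)\ge(1-o(1))\,3\ell^{-3/2}\sqrt u,\qquad\frac{2H_n}{\lambda^2}\ge\frac{1-o(1)}I.$$
Because $|S_{n_1}|/(2u)\le\kappa/(2\sqrt u)$ and $\kappa\to\infty$,
$$\int_{|t|\le\kappa/\sqrt u}e^{tS_{n_1}-ut^2}dt=(1-o(1))\sqrt{\pi/u}\;e^{S_{n_1}^2/(4u)}.$$
Now $AI=(1+o(1))e^u$ and $3\sqrt\pi\,\ell^{-3/2}=e^{-\rho-1/2}$. So there is a deterministic $\epsilon_\gamma\to0$ such that, on $\mathcal G$ and for $n_1\le n\le n_2$,
$$\log(H_nG_n/A)\ge Z_n-a,\tag{8}$$
where
$$a=u+\rho+\tfrac12+\epsilon_\gamma-\beta,\qquad\beta=\min\{\sqrt u,\ \mu+S_{n_1}^2/(4u)\}.$$

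**Step 3: the expected stopping time.** The level $a$ is $\mathcal F_{n_1}$-measurable, so $\sigma=n_2\wedge\inf\{n\ge n_1:Z_n\ge a\}$ is a stopping time. We have $a=u+O(\sqrt u)$. Thus $a\ge n_1I$ always, and $Z_{n_1}<a\le Z_{n_2}$ on $\mathcal G$. By (8), $T\le\sigma$ on $\mathcal G$. On every path,
$$Z_\sigma\le a+C\ell^{-2}+|Z_{n_1}-n_1I|\,\mathbf 1_{\mathcal G^c}.$$
Since $\operatorname{Var}Z_{n_1}=O(\ell)$, Wald's identity and Cauchy–Schwarz give $I\,\mathbb E_Q\sigma\le\mathbb E_Qa+o(1)$.

Along any sequence of pairs $(\gamma,Q)$ in the main case with $\gamma\to\infty$, the variable $S_{n_1}/\sqrt{2u}$ is asymptotically standard normal. Together with (6) for $N=n_0$, this gives $\mathbb E_Q\beta\ge1+\frac12-o(1)$, uniformly in $Q$. Therefore
$$I\,\mathbb E_Q\sigma\le u-1+\rho+o(1).$$
Finally, (3) and Cauchy–Schwarz give $\mathbb E_QT\le\mathbb E_Q\sigma+O(\ell^{-2})\,\mathbb E_QT$. As $u\le\ell$, this proves (7). $\square$

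## 6. The remaining lower bounds

We use the null $P_0$ and the Bernoulli alternatives, indexed as $Q_\theta$ with $\theta=\lambda\sqrt b$. Throughout, $\lambda$ stays bounded away from 1. The variable $Y/\sqrt b$ has $Q_\theta$-mean $\theta$ and variance $1+O(\theta)$. Also $I=\frac12\theta^2(1+O(\theta))$ as $\theta\to0$.

Given $T\in\mathcal T_\gamma$, truncate it so that it is bounded and $\mathbb E_{P_0}T\ge\gamma-1$. This increases neither delay. Lemma 1 supplies measures $\tilde{\mathbb P}_\theta$ and densities $p_\theta$. We use version S for $J=\mathcal C$ and version C for $J=\mathcal D$.

Put $K_\theta=\tilde{\mathbb E}_\theta\log p_\theta$. Using Lemma 2(ii), the two versions give, respectively,
$$K_\theta\le I\,\mathcal C_{Q_\theta}(T)-u+O(1),\qquad K_\theta\le I\,\mathcal D_{Q_\theta}(T)-u+1+O(\theta)+o(1).\tag{9}$$

We show that a fast rule must leave enough data to estimate $\theta$, which forces some $K_\theta$ to be large. This follows the idea of Rissanen's lower bound in universal coding [14].

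**Lemma 5.** If $u>0$ and $I\,J_{Q_\theta}(T)\le u+O(\log\ell)$, then $\tilde{\mathbb E}_\theta|I\tau-u|=O(\ell^{2/3})$.

*Proof.* In both versions, $\log p_\theta\le Z_\tau-u+\Xi+O(1)$. Moreover,
$$\tilde{\mathbb P}_\theta(p_\theta\le1/\ell)\le1/\ell,\qquad\tilde{\mathbb P}_\theta(\Xi>2\log\ell)\le9/\ell.$$
The increments of $Z$ have variance $O(I)$. By Kolmogorov's inequality, $\max_{j\le u/I}|Z_j-jI|\le\ell^{2/3}$ outside an event of probability $O(\ell^{-1/3})$. Off these three exceptional events, $I\tau\ge u-O(\ell^{2/3})$. Hence $\tilde{\mathbb E}_\theta(u-I\tau)^+=O(\ell^{2/3})$. Combine this with $\tilde{\mathbb E}_\theta(I\tau-u)\le O(\log\ell)$. $\square$

**Lemma 6.** Reindex a family of these measures by $s$ in an interval $\mathcal S$ of length at most $\ell^2$. Suppose that an $\mathcal F_T$-measurable statistic $\hat s$ and events $\mathcal G_s$ satisfy, uniformly in $s$,
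$$\tilde{\mathbb P}_s(\mathcal G_s^c)=o(1/\log\ell),\qquad\tilde{\mathbb E}_s[(\hat s-s)^2;\mathcal G_s]\le v_0.$$
Then $\sup_sK_s\ge\log|\mathcal S|-\frac12\log(2\pi)-\frac12v_0-o(1)$.

*Proof.* Let $F_s=(2\pi)^{-1/2}e^{-(\hat s-s)^2/2}+\ell^{-3}$. Since $\int_{\mathcal S}F_s\,ds\le1+1/\ell$, some $s$ satisfies $\mathbb E_{P_0}F_s\le(1+1/\ell)/|\mathcal S|$. Jensen's inequality applied to $F_s/p_s$ gives
$$K_s\ge\tilde{\mathbb E}_s\log F_s-\log\mathbb E_{P_0}F_s.$$
Bound $F_s$ below by its first summand on $\mathcal G_s$, and by $\ell^{-3}$ elsewhere. $\square$

Let $\bar Y(w)$ be the average of $Y_i/\sqrt b$ over the last $w$ observations up to time $T$, with $\bar Y(w)=0$ if $w>T$. Put $B_j=\sum_{i=\nu}^{\nu+j-1}(Y_i/\sqrt b-\theta)$. Under $\tilde{\mathbb P}_\theta$ this is a centered random walk with bounded increments, and
$$\bar Y(w)-\theta=(B_\tau-B_{\tau-w})/w\qquad(w\le\tau).\tag{10}$$

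### Lower bound in Theorem 2(b)

It suffices to treat $J=\mathcal C$. Fix a nondegenerate compact interval of $\theta$ for which $Q_\theta\in\mathcal Q_{m+\Delta}$. On it, $I$ is bounded above and away from zero, so $u=\ell+O(1)$. We may assume $I\,\mathcal C_{Q_\theta}(T)\le\ell+\log\ell$ throughout the interval, since otherwise we are done.

By Lemma 5 there are constants $0<c_1<c_2$ such that $\mathcal G=\{c_1\ell\le\tau\le c_2\ell\}$ has probability $1-O(\ell^{-1/3})$. Take $s=\sqrt\ell\,\theta$ and $\hat s=\sqrt\ell\,\bar Y(\lfloor c_1\ell\rfloor)$. By (10) and Doob's inequality, $\tilde{\mathbb E}_\theta[(\hat s-s)^2;\mathcal G]=O(1)$. Lemma 6 gives $\sup_\theta K_\theta\ge\frac12\log\ell-O(1)$, and (9) finishes the proof. $\square$

### Lower bounds in Theorems 2(c) and 3

We may assume that the maximal regret of $T$ is at most $2\log\ell$. Lemma 5 then applies, by Theorem 2(a). Fix $\varepsilon\in(0,1/4)$, and for $i=1,2$ let
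$$\Theta_i=\{\theta>0:i\varepsilon\ell\le\log(\gamma\theta^2)\le(1-i\varepsilon)\ell\}.$$
Define
$$n(\theta)=\frac{2\log(\gamma\theta^2)}{\theta^2},\qquad s(\theta)=\frac{\sqrt2}3\log^{3/2}(\gamma\theta^2).$$
Then $s'(\theta)=\sqrt{n(\theta)}$. On $\Theta_1$ the derivative of $\log n$ with respect to $\log\theta$ lies in $[-2,-1]$.

The estimator must choose its own window length. Put $\delta=\ell^{-1/6}$, $w(\vartheta)=\lfloor(1-4\delta)n(\vartheta)\rfloor$, and
$$\hat\theta=\sup\{\vartheta\in\Theta_1:\bar Y(w(\vartheta))\ge\vartheta\}.$$
If the set is empty, take $\hat\theta=\min\Theta_1$. This statistic is $\mathcal F_T$-measurable.

**Step 1: a good event.** Fix $\theta\in\Theta_2$. Write $n=n(\theta)$, $\kappa=\log\ell$, $z=B_{\lfloor n\rfloor}/\sqrt n$ and $x_w=\log(2n/w)+\varepsilon\ell$. Let $\mathcal G_\theta$ be the event on which the following hold:

1. $|\tau-n|\le\delta n$.
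2. $\max_{j\le2n}|B_j|\le\kappa\sqrt n$.
3. Both $\max_{j\le8\delta n}|B_j|$ and $\max_{|j-n|\le\delta n}|B_j-B_{\lfloor n\rfloor}|$ are at most $\kappa\sqrt{\delta n}$.
4. $B_j-B_{j-w}\le\sqrt{2wx_w}$ for all integers $w,j$ with $\gamma^\varepsilon\le w\le j\le2n$.

Since $u/I=n(1+O(1/\ell))$, Lemma 5 shows that condition 1 fails with probability $O(\ell^{-1/6})$. By Kolmogorov's inequality, conditions 2 and 3 fail with probability $O(\kappa^{-2})$.

For condition 4, note that $2n\le\gamma$. By Hoeffding's inequality, outside an event of probability $O(\gamma^2e^{-c\ell^2})$, we have $|B_i-B_j|\le\ell\sqrt{|i-j|}$ for all $i,j\le2n$. Assume this bound.

For $2^r\le w<2^{r+1}$, round $j$ and $j-w$ down to multiples of $q=\lceil2^r/\ell^2\rceil$. The increment of $B$ changes by at most $2\ell\sqrt q=O(\sqrt w)$, and the length becomes $w'=w(1+O(\ell^{-2}))$. Since $\varepsilon\ell\le x_w\le2\ell$, a violation of condition 4 produces a rounded interval with increment at least $\sqrt{2w'(x_{2^r}-o(\ell))}$.

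The steps of $B$ have variance $1+o(1)$, and $\ell/w'\to0$. By Bernstein's inequality, each rounded interval has such an increment with probability at most
$$e^{-x_{2^r}+o(\ell)}\le(2^r/n)\,\gamma^{-\varepsilon+o(1)}.$$
There are $O(\ell^4n/2^r)$ rounded intervals for each of $O(\ell)$ values of $r$. So condition 4 fails with probability at most $\gamma^{-\varepsilon+o(1)}$. In total, $\tilde{\mathbb P}_\theta(\mathcal G_\theta^c)=o(1/\log\ell)$.

**Step 2: the estimator on $\mathcal G_\theta$.** Let $\vartheta\in\Theta_1$ with $\vartheta\ge(1-\delta)\theta$, and write $w=w(\vartheta)$. Then
$$\gamma^\varepsilon\le w\le(1-4\delta)(1-\delta)^{-2}n\le(1-\delta)n\le\tau,$$
so (10) applies. Consider three ranges of $\vartheta$.

*If $\vartheta\ge\ell^{1/4}\theta$*, then $\frac12(\vartheta-\theta)^2w=\log(\gamma\vartheta^2)-o(\ell)$. On the other hand, since $\theta\in\Theta_2$,
$$x_w\le\log(\vartheta^2/\theta^2)+\varepsilon\ell+O(1)\le\log(\gamma\vartheta^2)-\varepsilon\ell+O(1).$$
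Condition 4 gives $\bar Y(w)<\vartheta$.

*If $(1+\delta)\theta\le\vartheta\le\ell^{1/4}\theta$*, then
$$(\vartheta-\theta)w\ge c\,\delta\ell/\vartheta\ge c\,\ell^{7/12}/\theta>2\kappa\sqrt n.$$
Condition 2 gives $\bar Y(w)<\vartheta$.

*If $|\vartheta-\theta|\le\delta\theta$*, then $w\ge(1-7\delta)n$, so $\tau-w\le8\delta n$. Conditions 1–3 give
$$\sqrt n\,(\bar Y(w)-\theta)=z+O(\kappa\sqrt\delta).$$

In the last range, $\sqrt n(\vartheta-\theta)$ sweeps an interval centered at zero with half-length $\delta\theta\sqrt n\ge c\,\ell^{1/3}$, whereas $|z|\le\kappa$. The three cases therefore imply $\sqrt n(\hat\theta-\theta)=z+O(\kappa\sqrt\delta)$. In this range $s'=\sqrt n(1+O(\delta))$, so
$$s(\hat\theta)-s(\theta)=z+o(1)\quad\text{uniformly on }\mathcal G_\theta.$$

**Step 3: conclusion.** We have $\tilde{\mathbb E}_\theta z^2\le1+o(1)$. The interval $s(\Theta_2)$ has length $\frac{\sqrt2}3\ell^{3/2}c_\varepsilon$, where $c_\varepsilon=(1-2\varepsilon)^{3/2}-(2\varepsilon)^{3/2}$. Lemma 6 gives
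$$\sup_{\theta\in\Theta_2}K_\theta\ge\log\Big(\frac{\sqrt2}3\ell^{3/2}c_\varepsilon\Big)-\frac12\log(2\pi e)-o(1)=\rho+\log c_\varepsilon-o(1).$$

For $J=\mathcal C$, (9) and Theorem 2(a) show that the maximal regret is at least $\frac32\log\ell-O(1)$.

For $J=\mathcal D$, (9) and Lemma 4 show that it is at least $\rho+\log c_\varepsilon-o(1)$. Let $\gamma\to\infty$ and then $\varepsilon\downarrow0$, so that $c_\varepsilon\to1$. This completes the proofs of Theorems 2 and 3. $\square$
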